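\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Hypergraph Resolvents by Plain Subgradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Personalized PageRank vectors and solutions of Laplacian systems on a hypergraph are resolvents of a
non-linear operator. Ameranis, Chen, DePavia, Orecchia and Tani showed that
$O(1/((\lambda_G+\lambda)\epsilon^2))$ steps of heat diffusion compute such a resolvent to relative
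error $\epsilon$, where $\lambda_G$ is the spectral gap and $\lambda$ is the resolvent parameter.
Their analysis combines optimistic mirror descent, a dual bound on the size of subgradients, and a
rescaling of the output.

We give a simpler proof that needs none of these. We read the algorithm as ordinary subgradient
descent and apply the definition of a subgradient at one test point, chosen so that the squared
length of the subgradient cancels exactly. The proof covers every norm-based hypergraph Laplacian, as
well as the underlying theorem on non-differentiable squared norms. It also permits a longer step,
which removes a factor $1+\lambda$ that is implicit in the original analysis.
\end{abstract}

\section{Introduction}

Diffusion is one of the basic tools of spectral graph algorithms. Repeatedly averaging a vector over
neighboring vertices yields Personalized PageRank (PPR) vectors~\cite{acl} and solutions of Laplacian
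systems~\cite{vishnoi}, at a cost governed by the spectral gap. On a graph the explanation is short:
the Laplacian is a matrix, and its resolvent is a geometric series in the diffusion operator.

\paragraph{From graphs to hypergraphs}
Hypergraph Laplacians~\cite{lm} are non-linear and set-valued, so the series is unavailable. PPR
vectors~\cite{takai} and solutions of Laplacian systems~\cite{fsy} instead minimize a convex function
that is neither smooth nor Lipschitz. Ameranis, Chen, DePavia, Orecchia and Tani~\cite{acdot} (see
also~\cite{adot}) proved that diffusion still solves these problems, in a number of steps inversely
proportional to the spectral gap.

The obstacle in their proof is the squared length of the subgradient, which enters the usual analysis
of descent as an error term and has no uniform bound. They overcome it in four stages. They show that
the homogeneous part of the objective is a squared norm (Lemma~7.1 there). They bound its subgradients
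by its value, using Fenchel conjugation (Corollary~E.2). They prove a regret inequality for optimistic
mirror descent~\cite{rs}, which keeps the linear part of the objective out of the error term
(Lemma~E.3). Absorbing the error then distorts the objective, and they undo the distortion by
shrinking the output.

\paragraph{This paper}
We show that the error term need not be estimated at all. We compare each iterate with a convex
combination of the minimizer and a multiple of the current subgradient. Convexity bounds the objective
at that point, and the bound contains precisely the term required to cancel the error. This one
comparison replaces all four stages. We keep the routine parts of~\cite{acdot}: a telescoping sum, the
formula for the optimal value, and the removal of the constant component of the seed.

\paragraph{Other related work on subgradient methods}
Testing a subgradient at a point displaced from the minimizer is a classical idea. It underlies the
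analysis of normalized steps that goes back to Shor~\cite{shor}; see Nesterov~\cite{nesterov} and
Grimmer~\cite{grimmer}. Closest to our argument is the work of Goujaud, Taylor and
Dieuleveut~\cite{gtd} on convex functions with a quadratic upper bound that is tight at the
minimizers. Their one-step inequality is a special case of Lemma~\ref{lem:step}, and we claim no
novelty for that lemma. Their hypothesis forces differentiability at the minimizers, which can fail
for resolvents. Our contribution is the choice of test point that handles this case. Bounds on the
squared subgradient in terms of the objective, of the kind we avoid, also drive the stochastic results
of Grimmer~\cite{grimmer} and the relative-error methods of Nesterov and Rodomanov~\cite{nr}.

In a different direction, Yoshida~\cite{yoshida} removes the dependence on the spectral gap for the
standard cut potential, using almost-linear-time flow algorithms. That result does not cover general
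hyperedge norms.

\section{Background: spectral hypergraph theory}

Let $G=(V,E,w)$ be a connected hypergraph with positive weights and at least two vertices. The
diagonal matrix $D$ holds the degrees $\sum_{h\ni i}w_h$. For a positive definite matrix $R$ we write
$\norm{x}_R^2=\ip{x,Rx}$, and $x\perp_D\one$ means $\ip{x,D\one}=0$. The $D$-orthogonal projection of
$x$ onto the constant vectors is $\pi(x)$.

\paragraph{Hypergraph potentials}
As in~\cite{acdot}, each hyperedge $h$ carries a norm $\norm{\cdot}_h$ on $\R^h$, scaled so that
$\norm{\cdot}_h\le\norm{\cdot}_2$. The potential and the spectral gap of $G$ are
\[
\cU(x)=\frac12\sum_{h\in E}w_h\min_{a\in\R}\norm{x_h-a\one_h}_h^2,
\qquad
\lambda_G=\min_{0\ne x\perp_D\one}\frac{\cU(x)}{\frac12\norm{x}_D^2}.
\]

\paragraph{Subgradients and approximation}
A vector $g$ belongs to the subdifferential $\partial f(x)$ of a convex function $f$ when
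$f(x)\le f(q)+\ip{g,x-q}$ for every $q$. We call $F$ \emph{$2$-homogeneous} if $F(ax)=a^2F(x)$ for all
$a\geq0$. A point $x$ is an \emph{$\epsilon$-approximation} for $f$ if
$f(x)-\min f\le\epsilon\,|\min f|$.

\section{Our contributions}

The paper contains three results, all derived from the definition of a subgradient.
\begin{itemize}
\item In Section~\ref{sec:heat}, we recover the convergence of the \emph{discrete-time heat diffusion}
\cite[Theorem~5.3]{acdot}. This is a by-product, and the other two results do not use it.
\item In Section~\ref{sec:resolvent}, we obtain the main theorem of~\cite{acdot} (Theorem~6.2 there)
on \emph{hypergraph resolvents}, with an absolute constant for all $\lambda\ge0$.
\item In Section~\ref{sec:opt}, we give the \emph{convergence bound for subgradient descent} behind
it. This bound also yields the theorem on squared norms \cite[Theorem~7.2]{acdot}, for the original
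step size and the original output.
\end{itemize}

\paragraph{Paper organization}
Complete proofs are in the Supplementary Material, and none of them relies on a cited result. The
central argument is the proof of Theorem~\ref{thm:opt} in Section~\ref{app:opt}.

\section{Hypergraph potential and hypergraph Laplacian}\label{sec:potential}

The Laplacian of $G$ is the set-valued map $\cL=\partial\cU$. We never need a formula for it. The
following properties of the potential are enough.

\begin{lemma}\label{lem:basic}
The potential $\cU$ is convex, $2$-homogeneous, and unchanged by adding a constant vector to its
argument. Moreover, $\cU(x)\le\frac12\norm{x}_D^2$ for all $x$, and $0<\lambda_G\le1$.
\end{lemma}

\section{Heat diffusion on hypergraphs}\label{sec:heat}

A \emph{heat step} maps $x$ to $H(x)=x-D^{-1}z$, where $z\in\cL(x)$. The diffusion of~\cite{acdot}
selects the $z$ of least $D^{-1}$-norm. All our statements hold for that selection and for any other.

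\begin{theorem}\label{thm:heat}
Let $x_{t+1}=H(x_t)$ and $p=\pi(x_0)$. Then, for all $t\ge0$,
\[
\norm{x_{t+1}-p}_D^2\le\norm{x_t-p}_D^2-2\,\cU(x_t)
\qquad\text{and}\qquad
\norm{x_t-p}_D^2\le(1-\lambda_G)^t\norm{x_0-p}_D^2 .
\]
\end{theorem}

The first inequality can also be read off from the proof of \cite[Theorem~2.1]{gtd}.

\section{Resolvents on hypergraphs}\label{sec:resolvent}

Given $\lambda\ge0$ and a seed $s\in\R^V$, the resolvent problem is to minimize
\[
\Phi(x)=\cU(x)+\frac\lambda2\norm{x}_D^2-\ip{s,x}
\]
over $\R^V$. The case $\lambda>0$ gives PPR vectors up to scaling, and the case $\lambda=0$ gives
Laplacian systems. When $\lambda=0$ we assume $\ip{s,\one}=0$, since $\Phi$ is otherwise unbounded
below. We can therefore write
\[
s=s^\circ+\lambda c\,D\one,\qquad \ip{s^\circ,\one}=0,
\]
with $c=\ip{s,\one}/(\lambda\norm{\one}_D^2)$ if $\lambda>0$, and $c=0$ otherwise. Our main result
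concerns Algorithm~\ref{alg} of the next section.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$. Run Algorithm~\ref{alg} on $F=\cU+\frac\lambda2\norm{\cdot}_D^2$ and the seed
$s^\circ$, with
\[
R=D,\qquad
\eta=\min\Big\{\frac\epsilon2,\frac1{1+\lambda}\Big\},\qquad
T\ge\frac{4}{(\lambda_G+\lambda)\epsilon^2}.
\]
Then $\bar x_T+c\one$ is an $\epsilon$-approximation for $\Phi$. If
$T\ge16/((\lambda_G+\lambda)\epsilon^2)$, so is $(1-\epsilon/2)\bar x_T+c\one$. An iteration costs one
heat step and $O(|V|)$ further arithmetic operations.

With the step $\eta=\epsilon/(2(1+\lambda))$ of~\cite{acdot}, the same conclusions hold once both
bounds on $T$ are multiplied by $1+\lambda$.
\end{theorem}

\paragraph{The role of the step size}
For bounded $\lambda$, the last sentence is Theorem~6.2 of~\cite{acdot}, with the algorithm unchanged.
The proof given there also incurs the factor $1+\lambda$, although the statement omits it. For the
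shorter step, the factor cannot simply be dropped. Once $\lambda$ is large, the stated bound allows
only $T=1$. For $0\neq s\perp\one$, the output is then $aD^{-1}s$ with
$0<a\le\epsilon/(2(1+\lambda))$, and Lemma~\ref{lem:basic} gives
\[
\Phi(aD^{-1}s)\ge-\frac{\epsilon\,\norm{s}_{D^{-1}}^2}{2(1+\lambda)}
\ge\epsilon\,\Phi\Big(\frac{D^{-1}s}{1+\lambda}\Big)\ge\epsilon\min\Phi .
\]
The relative error is thus at least $1-\epsilon$. The longer step in Theorem~\ref{thm:main} attains
the stated bound for every $\lambda$.

\section{First-order methods for non-differentiable squared norms}\label{sec:opt}

\begin{algorithm}[ht]
\caption{Subgradient descent on $f(x)=F(x)-\ip{s,x}$}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a subgradient oracle for $F$, a seed $s$, a matrix $R\succ0$, a step $\eta>0$,
an integer $T\ge1$.
\STATE $x_0\gets\eta R^{-1}s$
\FOR{$t=0,\dots,T-1$}
\STATE $x_{t+1}\gets x_t-\eta R^{-1}(z_t-s)$, for any $z_t\in\partial F(x_t)$
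\ENDFOR
\RETURN $\bar x_T=\frac1T\sum_{t=0}^{T-1}x_t$
\end{algorithmic}
\end{algorithm}

The method of~\cite{acdot} starts from $0$ and alternates between adding $\eta R^{-1}s$ and
subtracting $\eta R^{-1}z_t$. Merging each subtraction with the next addition gives
Algorithm~\ref{alg}: the points called $\hat x_t$ there are exactly our $x_t$. Apart from the choice of
$\eta$, the only difference is that~\cite{acdot} returns $(1-\epsilon/2)\bar x_T$.

Our analysis starts from a restatement of the subgradient inequality.

\begin{lemma}\label{lem:step}
Let $f:\R^n\to\R$ be convex, $g\in\partial f(x)$, $\eta>0$ and $x^+=x-\eta R^{-1}g$. For every $p$,
\[
f(x)\le f(p+\eta R^{-1}g)-\frac\eta2\norm{g}_{R^{-1}}^2
+\frac{\norm{x-p}_R^2-\norm{x^+-p}_R^2}{2\eta}.
\]
\end{lemma}

The textbook inequality has $f(p)+\frac\eta2\norm{g}_{R^{-1}}^2$ in place of the first two terms.
Here the squared length has a negative sign, so it is enough to bound the \emph{value} of $f$ at the
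test point $p+\eta R^{-1}g$. A suitable choice of $p$ gives the following guarantee.

\begin{theorem}\label{thm:opt}
Let $F:\R^n\to\R$ be convex and $2$-homogeneous, let $x^*$ minimize $f=F-\ip{s,\cdot}$, and put
$\OPT=f(x^*)$. Suppose that $0<\ell\le u$ satisfy
\[
F(x)\le\frac u2\norm{x}_R^2\quad\text{for all }x,
\qquad\qquad
F(x^*)\ge\frac\ell2\norm{x^*}_R^2 .
\]
Then, for $0<\eta\le1/u$, the output of Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:rate}
f(\bar x_T)-\OPT\le\Big(\eta(u-\ell)+\frac{(1-\eta u)^2}{\eta\ell T}\Big)\,|\OPT| .
\end{equation}
\end{theorem}

The lower bound on $F$ is needed at one point only, so $F$ need not be a squared norm. The output
needs no shrinking either. We include the next lemma only to cover the exact output of~\cite{acdot}.

\begin{lemma}\label{lem:shrink}
Let $f$ be as in Theorem~\ref{thm:opt} and $\epsilon\in(0,1)$. If $x$ is a
$\frac58\epsilon$-approximation for $f$, then $(1-\epsilon/2)x$ is an $\epsilon$-approximation.
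\end{lemma}

\begin{corollary}[{\cite[Theorem~7.2]{acdot}}]\label{cor:norm}
Let $F=\frac12\norm{\cdot}^2$ for a norm with $\ell\norm{x}_R^2\le\norm{x}^2\le u\norm{x}_R^2$ for all
$x$, where $\ell>0$. If $\epsilon\in(0,1)$, $\eta=\epsilon/(2u)$ and $T\ge16u/(\ell\epsilon^2)$, then
both $\bar x_T$ and $(1-\epsilon/2)\bar x_T$ are $\epsilon$-approximations for $F-\ip{s,\cdot}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{acdot}
K.~Ameranis, A.~Chen, A.~F. DePavia, L.~Orecchia, and E.~Tani.
Hypergraph diffusions and resolvents for norm-based hypergraph Laplacians.
arXiv:2307.11042, 2023.

\bibitem{adot}
K.~Ameranis, A.~F. DePavia, L.~Orecchia, and E.~Tani.
Fast algorithms for hypergraph PageRank with applications to semi-supervised learning.
In \emph{ICML}, PMLR 235:1306--1330, 2024.

\bibitem{acl}
R.~Andersen, F.~Chung, and K.~Lang.
Local graph partitioning using PageRank vectors. In \emph{FOCS}, 2006.

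\bibitem{fsy}
K.~Fujii, T.~Soma, and Y.~Yoshida.
Polynomial-time algorithms for submodular Laplacian systems.
\emph{Theoretical Computer Science}, 2021.

\bibitem{gtd}
B.~Goujaud, A.~Taylor, and A.~Dieuleveut.
Optimal first-order methods for convex functions with a quadratic upper bound.
arXiv:2205.15033, 2022.

\bibitem{grimmer}
B.~Grimmer.
Convergence rates for deterministic and stochastic subgradient methods without Lipschitz continuity.
\emph{SIAM Journal on Optimization}, 2019. arXiv:1712.04104.

\bibitem{lm}
P.~Li and O.~Milenkovic.
Submodular hypergraphs: $p$-Laplacians, Cheeger inequalities and spectral clustering.
In \emph{ICML}, 2018.

\bibitem{nesterov}
Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{nr}
Y.~Nesterov and A.~Rodomanov.
Gradient methods for stochastic optimization in relative scale. arXiv:2301.08352, 2023.

\bibitem{rs}
A.~Rakhlin and K.~Sridharan.
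Online learning with predictable sequences. In \emph{COLT}, 2013.

\bibitem{shor}
N.~Z. Shor. \emph{Minimization Methods for Non-Differentiable Functions}. Springer, 1985.

\bibitem{takai}
Y.~Takai, A.~Miyauchi, M.~Ikeda, and Y.~Yoshida.
Hypergraph clustering based on PageRank. In \emph{KDD}, 2020.

\bibitem{vishnoi}
N.~K. Vishnoi. $Lx=b$.
\emph{Foundations and Trends in Theoretical Computer Science}, 2013.

\bibitem{yoshida}
Y.~Yoshida.
Solving hypergraph Laplacian systems in almost-linear time. arXiv:2604.27651, 2026.

\end{thebibliography}

\appendix
\section*{Supplementary Material}

\section{Deferred proofs}

The proofs follow the order of the statements. Those in Section~\ref{app:opt} do not depend on the
earlier ones and can be read first.

\subsection{Deferred proofs from Section~\ref{sec:potential}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The distance from $x_h$ to a line, in any norm, is non-negative and convex, so its square is convex.
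Homogeneity and invariance under constants are immediate from the definition. Taking $a=0$ on every
hyperedge gives $2\,\cU(x)\le\sum_hw_h\norm{x_h}_2^2=\norm{x}_D^2$, and hence $\lambda_G\le1$. If
$\cU(x)=0$, then $x$ is constant on each hyperedge, and so on $V$. Thus $\cU$ is positive on the
compact set $\{x\perp_D\one:\norm{x}_D=1\}$, and $\lambda_G>0$.
\end{proof}

\subsection{Deferred proofs from Section~\ref{sec:heat}}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $z\in\cL(x_t)$ be the subgradient used in step $t$. As $p$ is constant,
$\cU(p+D^{-1}z)=\cU(D^{-1}z)\le\frac12\norm{z}_{D^{-1}}^2$. Lemma~\ref{lem:step} with $f=\cU$, $R=D$
and $\eta=1$ now gives the first inequality. The subgradient inequality at $x_t\pm\one$ shows that
$\ip{z,\one}=0$, so $x_t-p\perp_D\one$ for all $t$. Hence
$2\,\cU(x_t)\ge\lambda_G\norm{x_t-p}_D^2$, and the second inequality follows by induction.
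\end{proof}

\subsection{Deferred proofs from Section~\ref{sec:resolvent}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=F-\ip{s^\circ,\cdot}$. Expanding the square gives
$\Phi(x+c\one)=f(x)-\frac\lambda2\norm{c\one}_D^2$. Since $\min f\le f(0)=0$, we have
$|\min\Phi|\ge|\min f|$, so it suffices to find an $\epsilon$-approximation for $f$.

Put $u=1+\lambda$ and $\ell=\lambda_G+\lambda$. By Lemma~\ref{lem:basic}, $F\le\frac u2\norm{\cdot}_D^2$
everywhere. On the subspace $\{x\perp_D\one\}$ we have $F\ge\frac\ell2\norm{\cdot}_D^2$, so $f$ attains
its minimum over that subspace at some $x^*$. This point is a global minimizer, because
$f(x-\pi(x))\le f(x)$ for all $x$. Theorem~\ref{thm:opt} therefore applies.

As $u-\ell\le1$, the first term in the parentheses of~\eqref{eq:rate} is at most $\epsilon/2$. The
second term vanishes if $\eta=1/u$, and is at most $2/(\epsilon\ell T)$ if $\eta=\epsilon/2$. The sum
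is thus at most $\epsilon$ when $T\ge4/(\ell\epsilon^2)$. It is at most $\frac58\epsilon$ when
$T\ge16/(\ell\epsilon^2)$, and then Lemma~\ref{lem:shrink} covers the shrunken output. For
$\eta=\epsilon/(2u)$, the second term is at most $2u/(\epsilon\ell T)$, which gives the last claim.

Finally, if $z\in\cL(x_t)$, then $z+\lambda Dx_t\in\partial F(x_t)$. With this subgradient the update
reads
\[
x_{t+1}=(1-\eta-\eta\lambda)\,x_t+\eta\,H(x_t)+\eta\,D^{-1}s^\circ ,
\]
which has the stated cost.
\end{proof}

\subsection{Deferred proofs from Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The fraction containing the two distances equals $\ip{g,x-p}-\frac\eta2\norm{g}_{R^{-1}}^2$. The claim
is therefore $f(x)\le f(q)+\ip{g,x-q}$ for $q=p+\eta R^{-1}g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Put $\theta=1-\eta u\in[0,1)$ and $p=\theta x^*+\eta R^{-1}s$. For the subgradient
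$g_t=z_t-s\in\partial f(x_t)$, the test point of Lemma~\ref{lem:step} is a convex combination:
\[
p+\eta R^{-1}g_t=\theta\,x^*+\eta u\cdot\frac{R^{-1}z_t}{u}.
\]
By convexity of $f$ and the upper bound on $F$,
\[
f(p+\eta R^{-1}g_t)
\le\theta\,\OPT+\frac\eta2\norm{z_t}_{R^{-1}}^2-\eta\ip{s,R^{-1}z_t}
=\theta\,\OPT+\frac\eta2\norm{g_t}_{R^{-1}}^2-\frac\eta2\norm{s}_{R^{-1}}^2 .
\]
Insert this in Lemma~\ref{lem:step}, where $\frac\eta2\norm{g_t}_{R^{-1}}^2$ cancels, and average over
$t<T$. The distances telescope and $x_0-p=-\theta x^*$, so by convexity
\begin{equation}\label{eq:avg}
f(\bar x_T)\le\theta\,\OPT-\frac\eta2\norm{s}_{R^{-1}}^2+\frac{\theta^2\norm{x^*}_R^2}{2\eta T}.
\end{equation}

It remains to compare the two norms with $\OPT$. The quadratic $a\mapsto a^2F(x^*)-a\ip{s,x^*}$ is
minimized over $a\ge0$ at $a=1$. Hence $\ip{s,x^*}=2F(x^*)$ and $\OPT=-F(x^*)\le0$. The lower bound on
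$F(x^*)$ then gives
\[
\frac\ell2\norm{x^*}_R^2\;\le\;|\OPT|\;\le\;\ip{s,x^*}-\frac\ell2\norm{x^*}_R^2
\;\le\;\frac{\norm{s}_{R^{-1}}^2}{2\ell}.
\]
Substituting in~\eqref{eq:avg} yields
$f(\bar x_T)-\OPT\le\big(\eta u-\eta\ell+\theta^2/(\eta\ell T)\big)\,|\OPT|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $\delta=\epsilon/2\le\frac12$. From $f(ax)=a^2F(x)-a\ip{s,x}$ we get
\[
f((1-\delta)x)=(1-\delta^2)f(x)-\tfrac12\delta(1-\delta)f(2x).
\]
Since $f(2x)\ge\OPT$, the relative error of $(1-\delta)x$ is at most
$\frac58\epsilon+\delta^2+\frac12\delta(1-\delta)\le\frac58\epsilon+\frac34\delta=\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
A minimizer exists because $\ell>0$. The factor in~\eqref{eq:rate} is at most
$\epsilon/2+\epsilon/8$, and Lemma~\ref{lem:shrink} applies.
\end{proof}

\end{document}
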